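\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\newtheorem{theorem}{Theorem}
\newtheorem*{support}{Supporting hyperplane theorem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\real}[1]{\reals^{#1}}
\newcommand{\set}[2]{\{ {#1} \:|\: {#2} \}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}

\begin{document}
\title[The Collapsing Condition in Minkowski Space]{A Short Proof of
Swanepoel's Theorem on the Collapsing Condition in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of K.\ J.\ Swanepoel:
If every subset of a set $S$ of unit vectors in an $n$-dimensional Minkowski
space has a sum of norm at most $1$, then $|S|\leq 2n$, with equality only for
the standard basis vectors of $\ell^{n}_{\infty}$ and their negatives.
We show that deleting a maximal linearly independent subset of $S$ leaves a
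linearly independent set.
One computation gives both this fact and the case of equality.
Apart from elementary linear algebra, only the existence of supporting
hyperplanes is used.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{LM} Lawlor and Morgan showed that the edges at a Steiner point of a
shortest network in a smooth Minkowski space give rise to unit vectors in the
dual space, all of whose subset sums lie in the unit ball.
F\"uredi, Lagarias and Morgan \cite{FLM} asked whether this property by itself
bounds the number of vectors by a polynomial in the dimension $n$.
Swanepoel \cite{S1} found the exact bound $2n$ and determined when it is
attained.
His proof depends on three earlier results: Auerbach's lemma, a theorem from
\cite{FLM}, and Petty's theorem on equilateral sets.
In this note we prove his theorem in full without any of them
(see theorem \ref{mainth}).

\section{Preliminaries}
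Let $\Phi$ be a norm on $\real{n}$, $n\geq 1$.
The pair $(\real{n},\Phi)$ is called a {\it Minkowski space}, and $\vx$ is a
{\it unit vector} if $\Phi(\vx)=1$.
The space is {\it strictly convex} if its unit sphere contains no segment.
We write $\ve_{1},\dots,\ve_{n}$ for the standard basis, and
$\ell^{n}_{\infty}$ for the space whose unit ball is the cube $[-1,1]^{n}$.

By a {\it base} of a finite set $S\subseteq\real{n}$ we mean a maximal linearly
independent subset of $S$.
A base has the same span as $S$, and every linearly independent subset of $S$
extends to a base.

We need one classical fact, the finite-dimensional Hahn-Banach theorem
(see \cite[chapter 3]{R}).

\begin{support}
For each unit vector $\vx$ of $(\real{n},\Phi)$ there is a linear functional
$f_{\vx}$ such that $f_{\vx}(\vx)=1$ and $|f_{\vx}(\vv)|\leq\Phi(\vv)$ for all
$\vv\in\real{n}$.
\end{support}

We fix one such {\it norming functional} $f_{\vx}$ for each unit vector $\vx$.

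\section{The Extremal Problem}
Let $S$ be a finite set of unit vectors in $(\real{n},\Phi)$.
We label the collapsing and balancing conditions as in \cite{S1}:
$$\begin{array}{ll}
 (A) & \Phi(\sum_{\vx\in J}\vx)\leq 1 \text{ for every } J\subseteq S,\\[2pt]
 (A') & \Phi(\vx+\vy)\leq 1 \text{ for distinct } \vx,\vy\in S,\\[2pt]
 (B) & \sum_{\vx\in S}\vx=\bm{0},\\[2pt]
 (B') & \sum_{\vx\in S}w_{\vx}\vx=\bm{0} \text{ for some weights } w_{\vx}>0.
\end{array}$$
Only $(A)$ is assumed in the theorem; the others serve for comparison.

In \cite{S1} the bound $|S|\leq 2n$ is derived from $(A)$ by summing
coordinates with respect to an Auerbach basis.
The harder part is the case of equality.
There $(B)$ is deduced first, then \cite[theorem 3.1]{FLM} shows that $S$
consists of a basis and its negative, and finally the norm is identified by
constructing an equilateral set of $2^{n}$ points and applying Petty's theorem.

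In \cite{S3} the extremal sets satisfying $(B)$ are determined under weaker
collapsing conditions, by means of rank estimates and convex optimization.
It is also noted there that the bound and the extremal norm, though not the
extremal set, follow from Deschaseaux's theorem \cite{D} that the $1$-summing
constant of $(\real{n},\Phi)$ is at most $n$, with equality only for
$\ell^{n}_{\infty}$.
The bound follows as well from the theorem of Ambrus and Grundbacher \cite{AG},
refined by Lavi \cite{L}, that any $m$ unit vectors have a signed sum of norm
at least $\lceil m/n\rceil$.

The work closest to ours is \cite{S2}, where Swanepoel shows that $(A)$ implies
$|S|\leq n+1$ in strictly convex spaces.
He observes that the matrix $[f_{\vx}(\vy)]$ is weakly diagonally dominant,
which is inequality \eqref{dominance} below, and then uses strict convexity to
make the dominance strict when $(B)$ fails.
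For a general norm, \eqref{dominance} and the rank inequality of Fan and
Hoffman \cite{FH} would give the bound $2n$.
We instead look directly at the largest coefficients of a linear relation,
which is the classical way of treating weak diagonal dominance
(see Taussky \cite{T}) and leads to \eqref{vanish}.
What we add is the application of \eqref{vanish} to the bases of $S$ and their
complements, which yields the bound, the extremal set and the extremal norm
together.

\begin{theorem}[Swanepoel \cite{S1}]
\label{mainth}
If a finite set $S$ of unit vectors in $(\real{n},\Phi)$ satisfies $(A)$, then
$|S|\leq 2n$.
Equality holds iff $(\real{n},\Phi)$ is linearly isometric to
$\ell^{n}_{\infty}$ and every such isometry maps $S$ onto
$\set{\pm\ve_{i}}{1\leq i\leq n}$.
\end{theorem}

\begin{proof}
For distinct $\vx,\vy\in S$, condition $(A)$ gives
$f_{\vx}(\vy)=f_{\vx}(\vx+\vy)-1\leq 0$.
Summing over $\vy\in S\setminus\{\vx\}$ and using $(A)$ again, we get
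\begin{equation}
\label{dominance}
 \sum_{\vy\neq\vx}|f_{\vx}(\vy)|
 =-f_{\vx}\Bigl(\sum_{\vy\neq\vx}\vy\Bigr)\leq 1.
\end{equation}
Consider any nontrivial relation $\sum_{\vy\in S}\lambda_{\vy}\vy=\bm{0}$.
Scale it so that $\max|\lambda_{\vy}|=1$, and let
$M=\set{\vy\in S}{|\lambda_{\vy}|=1}$.
For $\vx\in M$, applying $f_{\vx}$ to the relation gives
$$1=\Bigl|\sum_{\vy\neq\vx}\lambda_{\vy}f_{\vx}(\vy)\Bigr|
 \leq\sum_{\vy\neq\vx}|\lambda_{\vy}|\,|f_{\vx}(\vy)|
 \leq\sum_{\vy\neq\vx}|f_{\vx}(\vy)|\leq 1.$$
Equality holds throughout, and therefore
\begin{equation}
\label{vanish}
 f_{\vx}(\vy)=0 \text{ for all } \vx\in M \text{ and } \vy\in S\setminus M.
\end{equation}
It follows that {\it $M$ meets every base $P$ of $S$}: otherwise, for
$\vx\in M$, the functional $f_{\vx}$ would vanish on $P$, and hence at $\vx$.
So every nontrivial relation involves a vector of $P$, which means that
$S\setminus P$ is linearly independent.
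Thus
$$|S|=|P|+|S\setminus P|\leq 2n.$$

Now let $|S|=2n$.
Then for every base $P$, both $P$ and $S\setminus P$ are bases of $\real{n}$.
Given $\vx\in P$, write $\vx$ as a linear combination of $S\setminus P$.
The only vector of $P$ involved in this relation is $\vx$, so its set $M$
satisfies $M\cap P=\{\vx\}$.
By \eqref{vanish}, $f_{\vx}$ vanishes on $P\setminus\{\vx\}$.
Since any two linearly independent vectors of $S$ lie in a common base, we have
shown that
\begin{equation}
\label{orth}
 f_{\vx}(\vy)=0 \text{ for all } \vx,\vy\in S \text{ with } \vy\neq\pm\vx.
\end{equation}
Fix a base $P=\{\vx_{1},\dots,\vx_{n}\}$.
The functional $f_{\vx_{i}}$ cannot vanish on all of the basis $S\setminus P$,
so $-\vx_{i}\in S\setminus P$ by \eqref{orth}.
Hence
\begin{equation}
\label{pairs}
 S=\set{\pm\vx_{i}}{1\leq i\leq n}.
\end{equation}

The unit ball is now the parallelotope
$C=\set{\sum_{i}t_{i}\vx_{i}}{-1\leq t_{i}\leq 1}$.
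Indeed, it contains $C$, because it is convex and by $(A)$ contains the
vertices $\sum_{i}\pm\vx_{i}$.
It is contained in $C$, because for $\vv=\sum_{i}t_{i}\vx_{i}$ we have
$|t_{i}|=|f_{\vx_{i}}(\vv)|\leq\Phi(\vv)$ by \eqref{orth}.
So $\vx_{i}\mapsto\ve_{i}$ defines a linear isometry onto $\ell^{n}_{\infty}$.
As $S$ is the set of centres of the facets of $C$, every linear isometry onto
$\ell^{n}_{\infty}$ maps $S$ onto the set $\set{\pm\ve_{i}}{1\leq i\leq n}$ of
centres of the facets of the cube.
Conversely, this set has $2n$ elements and satisfies $(A)$ in
$\ell^{n}_{\infty}$, since its subset sums lie in $\{-1,0,1\}^{n}$.
\end{proof}

The same proof gives \cite[theorem 3.1]{FLM}, which states that $(A')$ and
$(B')$ imply $|S|\leq 2n$, with equality only for a basis and its negative.
Here $(A')$ still gives $f_{\vx}(\vy)\leq 0$ for $\vy\neq\vx$, and applying
$f_{\vx}$ to $(B')$ gives $\sum_{\vy\neq\vx}w_{\vy}|f_{\vx}(\vy)|=w_{\vx}$ in
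place of \eqref{dominance}.
Writing relations in the form $\sum_{\vy}\lambda_{\vy}w_{\vy}\vy=\bm{0}$, we
obtain \eqref{vanish} as before, and the argument from \eqref{vanish} to
\eqref{pairs} makes no use of $(A)$.

The bound $n+1$ for strictly convex spaces, under $(A)$ as in \cite{S2} or
under $(A')$ and $(B')$ as in \cite{FLM}, can also be read off from
\eqref{vanish}.
In such a space $f_{\vx}(\vy)\neq 0$ for distinct $\vx,\vy\in S$, since
otherwise the segment from $\vx$ to $\vx+\vy$ would lie on the unit sphere.
Hence $M=S$ for every nontrivial relation, so every proper subset of $S$ is
linearly independent, and $|S|\leq n+1$.

\end{document}
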